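\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iprod}[1]{\langle #1 \rangle}
\newcommand{\curv}[1]{\langle\!\langle f^*\Omega_{\mathrm{dist}},#1\rangle\!\rangle}
\newcommand{\Exp}{\operatorname{\widetilde{exp}}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Two}{\mathrm{I\!I}}
\title{On the Curvature of Regge Metrics of Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gawlik and McKee derived the distributional curvature of a positive definite Regge metric from the weak Cartan structure equations, using frames of a prescribed form on blow-ups of the elements. We give such a derivation in every signature, without blow-ups, and with faces that may be null or change causal type. It applies to all bounded frames that satisfy a trace condition and an integrability condition. The result depends on the frame only through conjugation and one winding number for each codimension-2 face. We determine exactly when frames without winding exist. We also show that their curvature is the weak limit of the Riemann curvatures of the mollified metrics, whenever those are uniformly nondegenerate.
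\end{abstract}

\section{Introduction}

A Regge metric is smooth on each element of a mesh, and only its tangential-tangential components have to match across interfaces. Regge \cite{Regge} introduced the piecewise-flat ones as a model of general relativity and measured their curvature by angle defects. Cheeger, M\"uller, and Schrader \cite{CMS} proved that these defects approximate the scalar curvature. For piecewise-smooth metrics one must add the curvature of the elements and the jumps of the second fundamental form. See \cite{BG} for surfaces and \cite{GNSW} for the full Riemann tensor in any dimension.

Gawlik and McKee \cite[Theorem 4]{GM} showed that this sum of three terms equals $d\omega+\omega\wedge\omega$ in the sense of distributions, where $\omega$ is the connection form of a suitable orthonormal frame. Their metric is positive definite, and each element must have a blow-up that is a convex polytope, which they could confirm only for simplices. Their frame must be Lipschitz on the blow-ups, rotate at constant speed around each codimension-2 face, and be homotopic to a smooth frame. They propose indefinite metrics, which are the ones needed in relativity, as a direction for further work.

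In this paper we remove these restrictions. Our main result is Theorem~\ref{main}. Let $g$ be a Regge metric of any signature, with no assumption on the metrics induced on the faces. Let $f$ be a bounded frame whose solder form has single-valued, locally Lipschitz traces, and for which the entries of $\omega$ and their pairwise wedge products are integrable. Then
\[
\curv{\phi}=\sum_T\int_T f^{-1}Rf\wedge\phi+\sum_e\int_e f^{-1}B_ef\wedge\phi-\sum_p\int_p f^{-1}\hat\Theta_p^ff\,\phi .
\]
The sums run over the cells of codimension 0, 1, and 2. The one-form $B_e$ is the jump of the connection, and $\hat\Theta^f_p$ is a logarithm of the holonomy around $p$. This logarithm generates a rotation, a boost, or a null rotation, and its branch is fixed by an integer, the winding number of $f$. Examples~\ref{extrace} and~\ref{exproducts} show that the formula fails without the trace condition or without the condition on products.

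We call $f$ compatible if its winding numbers vanish. Compatible frames can exist only if $g$ satisfies a pointwise condition, causal regularity, which is automatic for positive definite metrics. Some such condition is unavoidable, because the curvature has no continuous extension to all Lorentzian Regge metrics (Example~\ref{exirregular}). Theorem~\ref{existence} shows that the only other obstruction is topological. In particular, a positive definite Regge metric in dimension $n\ge3$ has a global compatible frame if and only if the manifold is spin. A Lorentzian one in dimension $n\ge4$ has such a frame if and only if it is causally regular and time-orientable and the manifold is spin. The last statement is an analogue of Geroch's theorem on tetrads \cite{Geroch}.

Theorem~\ref{smoothing} gives a second derivation of the same curvature, as the weak limit of the curvatures of mollified metrics. Christiansen \cite{Christiansen} proved this for the scalar curvature of piecewise-flat, positive definite metrics. We treat the full Riemann tensor of piecewise-smooth metrics of any signature on curved meshes, and we adapt his holonomy argument at the codimension-2 faces.

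Several ingredients have predecessors in relativity. The curvature of a single interface of varying causal type was studied by Mars and Senovilla \cite{MS}, and the orientation obstruction in Lemma~\ref{gluing} is known in that setting \cite{MSV}. Angle defects of piecewise-flat Lorentzian metrics are due to Sorkin \cite{Sorkin75,Sorkin}, who also discusses null faces. At a spacelike codimension-2 face, our causal regularity is the usual requirement that there be exactly two light cones \cite{DP}. When this fails, the physics literature uses complex angles, which we do not consider. Lott \cite{Lott} uses frames with integrable connection terms to define the scalar curvature of singular Riemannian metrics.

\subsection{Background: Frames and the Structure Equations}

Fix a nondegenerate symmetric form $\eta$ on $\R^n$, $n\ge2$. Let $G$ be its group of isometries of determinant one, with Lie algebra $\mathfrak g$. On an oriented manifold with a metric $g$ of the signature of $\eta$, a \emph{frame} is a field of orientation-preserving isometries $f:(\R^n,\eta)\to(T_xM,g)$. Its solder form is $\theta=f^{-1}$, and its connection form is $\omega=\omega_f=f^{-1}\nabla f$. For smooth data, and for $G$-valued $h$,
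\begin{equation}\label{structure}
d\theta+\omega\wedge\theta=0,\qquad d\omega+\omega\wedge\omega=f^{-1}Rf,\qquad \omega_{fh}=h^{-1}dh+h^{-1}\omega_fh .
\end{equation}
Here $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The words bounded, Lipschitz, and integrable always refer to components in coordinates.

\subsection{Meshes and Regge Metrics}

As in \cite{GM}, $M$ is an oriented polyhedral $n$-manifold, so its charts are relatively open subsets of finite unions of parallelepipeds. Its interior is $\mathring M$. It carries a locally finite mesh, whose cells $\Delta$ are images of convex polytopes under smooth embeddings. Faces of cells are cells, two cells meet in a common face or not at all, and $\partial M$ is a union of cells. The relative interior $\mathring\Delta$ is called an open cell, and $\Delta$ is \emph{interior} if $\mathring\Delta\subset\mathring M$. Interior cells of codimension 0, 1, and 2 are called \emph{elements} $T$, \emph{facets} $e$, and \emph{hinges} $p$. The union of all cells of codimension at least $d$ is $\Sigma_d$.

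A \emph{Regge metric} consists of a $C^2$ metric $g^T$ of the signature of $\eta$ on each closed element, such that $g^T$ and $g^{T'}$ have the same pullback to any facet $e=T\cap T'$. This pullback may be degenerate.

\section{Derivation of the Distributional Curvature}

A frame on an open set $U\subset M$ means a $g^T$-frame $f^T$ on each set $\mathring T\cap U$. A \emph{test form} is a smooth $(n-2)$-form with compact support in $U$ whose pullback to $\partial M$ vanishes. Following \cite{GM}, we compute $\omega$ element by element and set
\begin{equation}\label{defcurv}
\curv{\phi}=\sum_T\int_T\omega\wedge d\phi+\omega\wedge\omega\wedge\phi\ \in\mathfrak g .
\end{equation}
We first describe the geometric terms that will appear when \eqref{defcurv} is evaluated.

\subsection{Gluing Maps and Holonomy}

A null facet has no unit normal, so we need another way to compare its two sides.

\begin{lemma}\label{gluing}
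Let $g,g'$ be nondegenerate symmetric forms of equal signature on $V$ that agree on a hyperplane $S$. There is at most one isometry $P:(V,g)\to(V,g')$ with $P|_S=I$ and $\det P>0$. It exists unless $g(\ell,\cdot)$ is a negative multiple of $g'(\ell,\cdot)$ for some nonzero $\ell\in S$. Existence is an open condition, and $P$ depends smoothly on $(g,g')$.
\end{lemma}

\begin{proof}
Fix $v\notin S$ and write $Pv=\mu v+s$ with $s\in S$. Necessarily $\mu=\det P=(\det g/\det g')^{1/2}$. Then $P$ is an isometry exactly when $s$ solves the linear system
\[
g(s,u)=(g-\mu g')(v,u)\quad(u\in S),\qquad (g+\mu g')(v,s)=(g-\mu^2g')(v,v).
\]
If $S$ is nondegenerate, there is no $\ell$ as in the statement, and the first equation determines $s$. A solution is obtained by matching the unit normals on the same side of $S$.

Otherwise the radical of $S$ is a line $\R\ell$. By Witt's extension theorem, the identity of $S$ extends to an isometry $P$, and every such extension satisfies $(\det P)g'(v,\ell)=g(v,\ell)\ne0$. This gives the criterion for existence. When it holds, $(g+\mu g')(v,\ell)=2g(v,\ell)\ne0$, so the linear system is again injective.

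The excluded pairs form a closed set, as one sees by normalizing $\ell$ and taking limits. On its complement, the least squares formula expresses $s$ smoothly in terms of $(g,g')$.
\end{proof}

For $e=T\cap T'$ we apply the lemma to $g^T$, $g^{T'}$, and $S=T_xe$, and call the result the \emph{gluing map} $P_e$. Where it exists it is $C^2$, and we define
\[
B_e=P_e^{-1}\circ\nabla^{T'}\circ P_e-\nabla^T .
\]
This is a one-form on $e$ with values in the $g^T$-skew endomorphisms of $TM$. We orient $e$ as part of $\partial T$.

Next let $x$ be a point of an oriented hinge $p$, and put $V=T_xM$ and $W=T_xp$. Choose positively oriented coordinates $(y^1,y^2,z)$ such that $p\subset\{y=0\}$ and $z$ gives the orientation of $p$. List the elements around $p$ as $T_1,\dots,T_k$, counterclockwise in the $y$-plane. Let $e_j=T_j\cap T_{j+1}$, where $T_{k+1}=T_1$, and assume that the gluing maps $P_j$ from $T_j$ to $T_{j+1}$ exist at $x$. The \emph{holonomy} $H=P_k\cdots P_1$ is a $g^{T_1}$-isometry that fixes $W$ pointwise.

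The $g^{T_1}$-skew endomorphisms that vanish on $W$ are the multiples of the endomorphism $J$ defined by $g^{T_1}(J\cdot,\cdot)=dy^1\wedge dy^2$. Its image is $W^\perp$, and
\[
J^3=-\kappa J,
\]
where $\kappa$ is the Gram determinant of $dy^1,dy^2$. The plane $W^\perp$ is definite, indefinite, or degenerate according as $\kappa$ is positive, negative, or zero. If $\kappa>0$, let $J_0=\pm J/\sqrt\kappa$ be the generator of counterclockwise rotation, and let $\Theta_p$ be $2\pi$ minus the sum of the dihedral angles.

The holonomy does not see full turns, so we lift it. Let $\mathcal L$ be the group of all $A\in GL(V)$ with $\det A>0$ and $A|_W=I$. It deformation retracts to a circle. The class of a loop $A(s)$ is the degree of $dy(A(s)v)$, for any $v\notin W$. Let $\zeta$ be the class of degree one, viewed as a central element of the universal cover $\widetilde{\mathcal L}$, and let $\Exp$ be the exponential map of $\widetilde{\mathcal L}$. The elements of $\mathcal L$ that fix $T_xe_j$ pointwise form a convex set. Hence the segment from $I$ to $P_j$ defines a lift $\widetilde P_j$. We put $\widetilde H=\widetilde P_k\cdots\widetilde P_1$ and consider, for a given integer $w$, the equation
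\begin{equation}\label{log}
\widetilde H=\zeta^{w}\Exp(tJ),\qquad t\in\R .
\end{equation}

\begin{lemma}\label{holonomy}
\begin{enumerate}
\item[(a)] Let $A\in\mathcal L$ be a $g^{T_1}$-isometry. If $\kappa>0$, then $A$ is a rotation of $W^\perp$. Its eigenvalues are real if $\kappa<0$, and they all equal $1$ if $\kappa=0$. If $A$ has no negative eigenvalue, its principal logarithm is a multiple of $J$.
\item[(b)] Equation \eqref{log} has at most one solution. The set of points of $p$ where it has one is open, and $t$ is $C^2$ there.
\item[(c)] If $\kappa>0$, the solution is $tJ=(\Theta_p-2\pi w)J_0$. If $\kappa<0$, there is a solution if and only if the sectors of $T_1,\dots,T_k$ in $V/W$ contain $4-4w$ null rays in total.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The action of $A$ on $V/W$ is dual to its action on $W^\perp$, which is an isometry of determinant one. This settles the cases $\kappa\ne0$. If $\kappa=0$, then $A$ fixes a nonzero vector of $W\cap W^\perp$, so both eigenvalues on $W^\perp$ are $1$. The principal logarithm of an isometry is skew and vanishes on fixed vectors.

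(b) If $\kappa\le0$, then $t\mapsto\exp(tJ)$ is injective. If $\kappa>0$, one period of this map represents $\zeta^{\pm1}$. So the solution is unique. If $t_0$ is a solution at one point, then nearby $\log(H\exp(-t_0J))=t_1J$ by (a), with $t_1$ of class $C^2$. By continuity $t_0+t_1$ solves \eqref{log}.

(c) The group $\widetilde{\mathcal L}$ acts on the line that covers the circle of rays in $V/W$, and $\zeta$ acts as translation by $2\pi$. Let $T_j$ occupy $[\gamma_{j-1},\gamma_j]$, with $\gamma_k=\gamma_0+2\pi$. Since $\widetilde P_j$ fixes $\gamma_j$, the intervals $(\widetilde P_{j-1}\cdots\widetilde P_1)^{-1}[\gamma_{j-1},\gamma_j)$ tile $[\gamma_0,\widetilde H^{-1}\gamma_0+2\pi)$. For $\kappa\neq0$, each $g^{T_j}$ gives a metric on $V/W\cong W^\perp$, and the $P_j$ preserve these metrics.

If $\kappa>0$, then $\widetilde H=\Exp(aJ_0)$ for some $a$, and the tiling shows that the dihedral angles add up to $2\pi-a$. If $\kappa<0$, then $\widetilde H$ acts as a boost $\Exp(tJ)$, which fixes every null ray, followed by translation by $m\pi$ for an integer $m$. The tiled interval then contains $4-2m$ null rays, and \eqref{log} is solvable exactly when $m=2w$.
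\end{proof}

\begin{definition}
The metric $g$ is \emph{causally regular} at $x$ if $P_e$ exists at $x$ for every facet $e\ni x$, and \eqref{log} is solvable at $x$ with $w=0$ for every hinge $p\ni x$. In that case the \emph{defect} of $p$ at $x$ is $\hat\Theta_p=tJ$.
\end{definition}

By Lemmas~\ref{gluing} and~\ref{holonomy}, a positive definite Regge metric is causally regular everywhere, and $\hat\Theta_p=\Theta_pJ_0$. In general $\hat\Theta_p$ is $C^2$, even where $p$ changes causal type. Starting the list at $T_2$ conjugates it by $P_1$, and reversing the orientation of $p$ changes its sign.

\subsection{Conditions on Frames}

\begin{definition}\label{admissible}
A frame $f$ on $U$ is \emph{admissible} if:
\begin{enumerate}
\item It is bounded on compact subsets of $U$. Then $\theta$ is bounded there as well.
\item For each element, facet, or hinge $\Delta$ there is a locally Lipschitz $\R^n$-valued one-form $\theta_\Delta$ on $\mathring\Delta\cap U$ with the following property. If vectors $v_i$ based in open elements converge to a vector $v$ tangent to $\mathring\Delta\cap U$, then $\theta(v_i)\to\theta_\Delta(v)$.
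\item All the forms $\omega^i_j$ and $\omega^i_j\wedge\omega^k_l$ are integrable on compact subsets of $U$.
\end{enumerate}
\end{definition}

For $\Delta=T$, condition 2 says that $f^T$ is locally Lipschitz, so $\omega$ is defined almost everywhere. Condition 1 is automatic in the positive definite case. Through the proof of Theorem~\ref{main}, $f$ is admissible and $g$ is an arbitrary Regge metric.

\begin{lemma}\label{traces}
For $e=T\cap T'$, the map $P_e$ exists on $e\cap U$. The frames $f^T$ and $f^{T'}$ extend continuously to $\mathring e\cap U$. Their restrictions to this set are locally Lipschitz and satisfy $f^{T'}=P_ef^T$.
\end{lemma}

\begin{proof}
A cluster value $A$ of $f^T$ at $x\in\mathring e\cap U$ is a frame with $A\theta_e=I$ on $T_xe$. By Lemma~\ref{gluing} with $g=g'$ there is only one such frame, so $f^T$ extends continuously. Complete $\theta_e$ locally to a Lipschitz, positively oriented coframe $\vartheta$ along $\mathring e$. Then $(f^T\vartheta)^{-1}$ is the gluing map from $g^T$ to $\vartheta^*\eta$, so it is locally Lipschitz. Finally, $f^{T'}(f^T)^{-1}$ is a gluing map from $g^T$ to $g^{T'}$. It is bounded, and its cluster values are gluing maps at the remaining points of $e\cap U$.
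\end{proof}

Let $x\in\mathring p\cap U$ and choose $c\in\R^n\setminus\theta_p(T_xp)$. Follow $f$ along a small counterclockwise loop around $p$ near $x$, and bridge each jump by the segment $((1-s)I+sP_j)f$. As the loop shrinks to $x$, every cluster value $A$ of these maps is invertible and satisfies $A\theta_p=I$ on $T_xp$. Hence $dy(Ac)\ne0$. So $dy(fc)$, with its jumps bridged, is a loop in $\R^2\setminus\{0\}$. Its degree is the \emph{winding number} $w_p$. It does not depend on $c$, which ranges over a connected set, and it is locally constant in $x$. It therefore extends to a locally constant function on $p\cap U$.

\begin{definition}
An admissible frame is \emph{compatible} if all its winding numbers vanish.
\end{definition}

The compatible frames of \cite{GM} are compatible in this sense; see Appendix~\ref{comparison}.

\subsection{Integration by Parts}\label{ibp}

The following product rule takes the place of Stokes' theorem on a blow-up. For an open set $O\subset\mathring M$, let $\mathcal C(O)$ be the space of continuous functions that are locally Lipschitz on every open cell. For $a\in\mathcal C(O)$, the symbol $da$ denotes the almost everywhere derivative.

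\begin{lemma}\label{product}
Let $\beta$ be a locally integrable form on $O$ whose distributional derivative $d\beta$ is a Radon measure. If $a\in\mathcal C(O)$ and $da\wedge\beta$ is locally integrable, then $d(a\beta)=da\wedge\beta+a\,d\beta$ as distributions.
\end{lemma}

\begin{proof}
For locally Lipschitz $a$ this follows by mollifying $a$. So the lemma holds away from $\Sigma_1$. Suppose that it holds away from $\Sigma_d$, and work near a point of an open cell $\mathring\Delta$ of codimension $d$. After subtracting a Lipschitz extension of $a|_\Delta$, we may assume that $a=0$ on $\Delta$. The function $a_\delta=\operatorname{sgn}(a)\max(|a|-\delta,0)$ belongs to $\mathcal C$, vanishes near $\Delta$, and satisfies $da_\delta=1_{\{|a|>\delta\}}da$. So the identity holds for $a_\delta$. As $\delta\to0$, we have $a_\delta\to a$ uniformly. Also $da_\delta\wedge\beta\to da\wedge\beta$ in $L^1$, because $da=0$ almost everywhere on $\{a=0\}$.
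\end{proof}

The case $\beta=1$ shows that an integrable $da$ is the distributional derivative of $a$, and hence is closed. Let $\mathcal W$ be the space of linear combinations of the $\omega^i_j$ and the coordinate differentials, with bounded measurable coefficients. By condition 3, members of $\mathcal W$ and wedge products of two members of $\mathcal W$ are locally integrable.

Near a point of $(U\cap\mathring M)\setminus\Sigma_2$, choose a frame $E$ that is $C^2$ on each closed element and satisfies $E^{T'}=P_eE^T$ if a facet $e$ is present. On $e$ we have $\omega_E^{T'}-\omega_E^T=(E^T)^{-1}B_eE^T$. By Stokes' theorem, the distribution $d\omega_E+\omega_E\wedge\omega_E$ is the measure
\[
\phi\mapsto\sum_T\int_TE^{-1}RE\wedge\phi+\int_e(E^T)^{-1}B_eE^T\wedge\phi .
\]
Write $f=Eh$. By Lemma~\ref{traces} and \eqref{structure}, the entries of $h$ and $h^{-1}$ lie in $\mathcal C$ and have derivatives in $\mathcal W$. We may therefore differentiate $\omega=h^{-1}dh+h^{-1}\omega_Eh$ by Lemma~\ref{product}, taking for $\beta$ the entries of $dh$ and $\omega_E$. This gives $d\omega+\omega\wedge\omega=h^{-1}(d\omega_E+\omega_E\wedge\omega_E)h$. Thus
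\begin{equation}\label{offhinge}
\curv{\phi}=\sum_T\int_Tf^{-1}Rf\wedge\phi+\sum_e\int_ef^{-1}B_ef\wedge\phi
\qquad\text{if }\operatorname{supp}\phi\subset\mathring M\setminus\Sigma_2 ,
\end{equation}
where $f=f^T$ on $e=T\cap T'$.

\subsection{The Defect at a Hinge}\label{hinge}

We now derive the form of $f$ near a point $x\in\mathring p\cap U$. Let $O=\{|y|<r,\ |z-z(x)|<r\}$, where $r$ will be decreased as needed. Let $O'$ be $O\setminus p$ cut open along $e_k$, with both sides of the cut included. It is simply connected, and the polar angle $\gamma$ of $y$ has a bounded branch on it. If $\kappa(x)>0$, we rescale $J$ so that $J=J_0$.

Choose Lipschitz frames $E_j$ on $T_j\cap O$ with $E_{j+1}=P_jE_j$ on $e_j$ for $j<k$. Define matrices depending only on $z$ by
\[
\sH(z)=E_1^{-1}HE_1|_{(0,z)},\qquad \sJ(z)=E_1^{-1}JE_1|_{(0,z)} .
\]
We can arrange that $P_kE_k=E_1\sH$ on $e_k$. Indeed, the map equal to $(P_kE_k)^{-1}E_1\sH$ on $e_k$ and to $I$ on $e_{k-1}$ is Lipschitz and close to $I$. Extend its logarithm to a Lipschitz map $T_k\cap O\to\mathfrak g$, and multiply $E_k$ by the exponential of the extension. The $E_j$ together form a frame $E$ that does not depend on $f$.

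\begin{lemma}\label{normalform}
There are a $G$-valued map $\sigma$ with entries in $\mathcal C(O)$ and a continuous function $\alpha$ on $O'$, locally Lipschitz on open cells, such that
\begin{equation}\label{factor}
f=E\exp(\alpha\sJ)\sigma,\qquad \omega=\sigma^{-1}d\sigma+\sigma^{-1}\sJ\sigma\,d\alpha+(\text{a bounded form}).
\end{equation}
The form $d\alpha$ and the entries of $d\sigma$ lie in $\mathcal W$. Over one counterclockwise turn $\alpha$ decreases by a number $t(z)$, and $t$ solves \eqref{log} with $w=w_p$.
\end{lemma}

\begin{proof}
The map $h=E^{-1}f$ is bounded and continuous on $O'$, and $dh$ has entries in $\mathcal W$. Its values on the two sides of the cut satisfy $h|_{T_1}=\sH\,h|_{T_k}$. Let $Z(z)$ be the coordinate matrix of $E_1^{-1}$ at $(0,z)$, and let $Z'$ consist of its last $n-2$ columns. Since $\sH Z'=Z'$, the matrix $u=h^{-1}Z'=\theta(EZ')$ has no jump at the cut. The columns of $EZ'$ tend to the vectors $\partial/\partial z^a$ at $p$. So condition 2 shows that $u$ has entries in $\mathcal C(O)$.

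The columns of $u$ have the same Gram matrix as those of $Z'$. We complete $u$ to a basis $\hat u=(v_1,v_2,u)$ with the same Gram matrix as $Z$. At $x$ we take $\hat u=h_*^{-1}Z$, where $h_*$ is a cluster value of $h$. The map sending $(v_1,v_2)$ to the inner products $\eta(v_i,u_a)$ and $\eta(v_i,v_j)$, $i\le j$, is a submersion wherever $\hat u$ is a basis. By the implicit function theorem, we can therefore take $v_1,v_2$ to be smooth functions of $(u,Z)$ near $x$. Put $\sigma=Z\hat u^{-1}$. It is $G$-valued, it has the stated regularity, and $q=h\sigma^{-1}$ satisfies $qZ'=Z'$.

We next use Lemma~\ref{holonomy}(a) to write $q=\exp(\alpha\sJ)$. If $\kappa(x)>0$, then $q$ is a rotation, and we lift its angle to $O'$. If $\kappa(x)<0$, its eigenvalues are real. They are positive because $O'$ is connected and $I$ is a cluster value of $q$. If $\kappa(x)=0$, all cluster values of the bounded map $q$ at $x$ are unipotent, so its eigenvalues are close to $1$. In the last two cases we set $\alpha\sJ=\log q$, and $\alpha$ is bounded. In the first case $q=I+(\sin\alpha)\sJ+(1-\cos\alpha)\sJ^2$. In all cases $q^{-1}dq-\sJ\,d\alpha$ is bounded. This proves \eqref{factor} and shows that $d\alpha\in\mathcal W$.

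On the cut, $t=\alpha|_{T_1}-\alpha|_{T_k}$ satisfies $\exp(t\sJ(z))=\sH(z)$. For fixed $z$ the solutions are discrete, so $t$ depends only on $z$. On a small loop with $z$ fixed, $f^{T_j}$ is uniformly close to
\[
P_{j-1}\cdots P_1\exp(\alpha J)E_1\sigma ,
\]
with everything except $\alpha$ evaluated at $(0,z)$. When the jumps are bridged, the products of the $P_j$ trace a path representing $\widetilde H$. Meanwhile $\alpha$ decreases by $t$. Hence $\zeta^{w_p}=\widetilde H\Exp(-tJ)$.
\end{proof}

\begin{lemma}\label{closedhinge}
Equation \eqref{log} with $w=w_p$ is solvable on all of $p\cap U$.
\end{lemma}

\begin{proof}
Let $x_0\in p\cap U$. By Lemma~\ref{holonomy}(c) we may assume that $\kappa(x_0)\le0$. Define $J$ by one coordinate system near $x_0$, without rescaling, and let $x_i\in\mathring p$ converge to $x_0$. Apply the intermediate value theorem to $\alpha$ on loops shrinking to $x_i$. It shows that for each $s$ between $0$ and $t(x_i)$,
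\[
\exp(sJ(x_i))=\Pi_1^{-1}A_1A_2^{-1}\Pi_2,
\]
where $A_1,A_2$ are cluster values of $f$ at $x_i$ and $\Pi_1,\Pi_2$ have the form $P_{j-1}\cdots P_1$. These products are bounded uniformly in $i$ and $s$. If $t(x_i)$ were unbounded, then $\exp(sJ(x_0))$ would be bounded on a half-line. This is impossible, since $J(x_0)\ne0$ and $\kappa(x_0)\le0$. So a subsequence of $t(x_i)$ converges to a solution at $x_0$.
\end{proof}

We write $\hat\Theta_p^f=tJ$ for this solution. By Lemma~\ref{holonomy}(b) it is $C^2$ on $p\cap U$.

We return to $O$ and compute the mass of the curvature on $p$. Let $\chi_\epsilon=\chi(|y|/\epsilon)$, where $\chi$ is smooth, compactly supported, and equal to $1$ near $0$. Then $\|d\chi_\epsilon\|_{L^1}\to0$. The function $\alpha'=\alpha+t\gamma/2\pi$ has no jump at the cut. It lies in $\mathcal C(O\setminus p)$, and $d\alpha'$ is integrable on $O$. Each truncation $\max(-N,\min(\alpha',N))$ is in $W^{1,1}(O\setminus p)$ by Lemma~\ref{product}. Multiplying it by $1-\chi_\epsilon$ and letting $\epsilon\to0$ shows that it is in $W^{1,1}(O)$. Letting $N\to\infty$, we find that $d\alpha'$ is closed on all of $O$.

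Put $\delta_p(\phi)=\int_p\phi$, so that $d(d\gamma)=2\pi\delta_p$. Then
\[
\beta:=d\alpha'-\frac{t}{2\pi}d\gamma=d\alpha+\frac{\gamma}{2\pi}dt\in\mathcal W,
\qquad d\beta=-\frac1{2\pi}dt\wedge d\gamma-t\,\delta_p .
\]
By Lemma~\ref{product}, the derivative of $\omega'=\sigma^{-1}d\sigma+\sigma^{-1}\sJ\sigma\beta$ is an integrable form plus $-t\,\sigma^{-1}\sJ\sigma\,\delta_p$. Since $\omega-\omega'$ is bounded and $\omega\wedge\omega$ is integrable,
\begin{equation}\label{onhinge}
\lim_{\epsilon\to0}\curv{\chi_\epsilon\phi}=-\int_pt\,\sigma^{-1}\sJ\sigma\,\phi=-\int_pf^{-1}\hat\Theta^f_pf\,\phi
\end{equation}
for $\phi$ supported in $O$. In the last integral $f$ stands for any cluster value of $f^{T_1}$. The choice does not matter, because $h^{-1}\sJ h=\sigma^{-1}\sJ\sigma$ is continuous.

\subsection{The Curvature Formula and Its Properties}

\begin{theorem}\label{main}
Let $g$ be a Regge metric of any signature, and let $f$ be an admissible frame on an open set $U\subset M$. For every test form $\phi$,
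\begin{equation}\label{formula}
\curv{\phi}=\sum_T\int_T f^{-1}Rf\wedge\phi+\sum_e\int_e f^{-1}B_ef\wedge\phi-\sum_p\int_p f^{-1}\hat\Theta_p^ff\,\phi .
\end{equation}
In particular, $f^*\Omega_{\mathrm{dist}}$ is a Radon measure. Moreover:
\begin{enumerate}
\item[(a)] Where $\kappa>0$, we have $\hat\Theta^f_p=(\Theta_p-2\pi w_p)J_0$.
\item[(b)] The frame is compatible if and only if $g$ is causally regular on $U$ and $\hat\Theta_p^f=\hat\Theta_p$ for all $p$.
\item[(c)] If $fh$ is an admissible frame with the same winding numbers, then $(fh)^*\Omega_{\mathrm{dist}}=h^{-1}(f^*\Omega_{\mathrm{dist}})h$. The map $h$ may be discontinuous at a hinge, and any of its cluster values may be used there.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D(\phi)$ be the difference of the two sides of \eqref{formula}. By Lemmas~\ref{traces} and~\ref{closedhinge},
\begin{equation}\label{difference}
D(\phi)=\int_M\omega\wedge d\phi+\sum_\Delta\int_\Delta\xi_\Delta\wedge\phi ,
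\end{equation}
where $\xi_\Delta$ is locally integrable on $\Delta\cap U$. Near an open hinge, apply \eqref{offhinge} to $(1-\chi_\epsilon)\phi$ and \eqref{onhinge} to $\chi_\epsilon\phi$. This shows that $D$ vanishes on $(U\cap\mathring M)\setminus\Sigma_3$.

Higher codimensions are removed by the standard support argument for flat chains; compare \cite[4.1.20]{Federer}. Suppose that $D$ vanishes on $(U\cap\mathring M)\setminus\Sigma_d$ for some $d\ge3$. Near a point of an interior open cell of codimension $d$, choose coordinates in which that cell is $\{y^1=\dots=y^d=0\}$. Its dimension is less than $n-2$, so every test form is a sum of forms $\phi=dy^i\wedge\psi$. The form $\phi_\epsilon=\chi(y^i/\epsilon)\phi$ agrees with $\phi$ near the cell, so $D(\phi)=D(\phi_\epsilon)$. Also $d\phi_\epsilon=\chi(y^i/\epsilon)d\phi$. On each cell, the pullback of $dy^i$ vanishes almost everywhere on the set $\{y^i=0\}$. Dominated convergence in \eqref{difference} therefore gives $D(\phi_\epsilon)\to0$. By induction, $D=0$ on $U\cap\mathring M$.

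Now work in a chart at a boundary point. Let $m_\epsilon=\rho_\epsilon*1_M$, where $\rho\ge0$ is a mollifier that is positive exactly on the open unit ball. The complement of $M$ is polyhedral, so $m_\epsilon\le1-2c$ on $\partial M$ for some $c>0$ and all small $\epsilon$. Choose a smooth function $b$ with $b=0$ on $[0,1-c]$ and $b(1)=1$. Then $b(m_\epsilon)\phi$ has support in $\mathring M$, and it equals $\phi$ at distance greater than $\epsilon$ from $\partial M$. If $\nu$ is the outward unit conormal, then $\nu\wedge\phi=0$ on $\partial M$. Hence
\[
(dm_\epsilon\wedge\phi)(x)=-\int_{\partial M}\rho_\epsilon(x-x')\,\nu(x')\wedge\big(\phi(x)-\phi(x')\big)\,dS(x')=O(1).
\]
Dominated convergence gives $D(\phi)=\lim D(b(m_\epsilon)\phi)=0$. This proves \eqref{formula}.

Statement (a) is Lemma~\ref{holonomy}(c), and (b) follows from \eqref{log}. For (c), note that $R$, $B_e$, and $\hat\Theta^f_p$ depend on $f$ only through its winding numbers.
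\end{proof}

Two examples explain conditions 2 and 3. In both, $g=\eta$ is constant, we work near a point of a hinge $p\subset\{y=0\}$, and frames are $G$-valued maps.

\begin{example}\label{extrace}
Without a trace on $p$, the curvature on $p$ is arbitrary when $n\ge3$. Let $f=h(\gamma)$ for a Lipschitz loop $h$ in $G$. All other requirements of Definition~\ref{admissible} hold, and $f^*\Omega_{\mathrm{dist}}=(\oint h^{-1}dh)\,\delta_p$. For the image of the boundary of $[0,a]\times[0,b]$ under $(s,s')\mapsto e^{sA}e^{s'B}$, this integral is $a(A-e^{-bB}Ae^{bB})$. Such elements with $b$ small span $[\mathfrak g,\mathfrak g]=\mathfrak g$. By concatenating small loops, we obtain any element of $\mathfrak g$ from a frame that is uniformly as close to $I$ as we like.
\end{example}

\begin{example}\label{exproducts}
Integrability of $\omega$ and $\omega\wedge\omega$ cannot replace condition 3 in general. The algebra $\mathfrak{so}(2,4)$ contains the Heisenberg algebra $\mathbb C^2\oplus\R C$, with $[u,v]=\operatorname{Im}(\bar u\cdot v)C$. It is the nilradical of the stabilizer of a totally null plane. Choose smooth functions $c_m(|y|)$, $m\ge1$, supported in $2^{-m-1}<|y|<2^{-m+1}$, with $|c_m'|=O(2^m)$ and $\sum c_m^2=1$ for small $y\ne0$. Put $u_m=m^{-1/2}c_me^{im\gamma}$ and
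\[
f=\exp u,\qquad u=\Big(\sum_{m\text{ odd}}u_m,\ \sum_{m\text{ even}}u_m\Big).
\]
Then $f$ is continuous and $u\in W^{1,1}$. Near $p$ we have $\omega=du-\frac12[u,du]=du-\frac12C\,d\gamma$, so $\omega\wedge\omega=-d\omega=0$ away from $p$. Nevertheless $f^*\Omega_{\mathrm{dist}}=-\pi C\delta_p$.
\end{example}

For $n\le3$, condition 3 is equivalent to integrability of $\omega$ and $\omega\wedge\omega$. We do not know whether this weaker condition suffices for Riemannian or Lorentzian metrics with $n\ge4$.

\subsection{A Frame-Independent Form}

For a $g$-skew endomorphism $A$, put $A^\flat=g(A\cdot,\cdot)$. For an $(n-2)$-form $\psi$, define a number $\iprod{A,\psi}_g$ by $A^\flat\wedge\psi=\iprod{A,\psi}_g\operatorname{vol}_g$. An orientation-preserving isometry $Q$ from $g$ to $g'$ satisfies
\begin{equation}\label{natural}
\iprod{QAQ^{-1},\psi}_{g'}=\iprod{A,Q^*\psi}_g .
\end{equation}
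For a causally regular metric we set
\begin{equation}\label{tensor}
\mathcal R_g(\phi,\psi)=\sum_T\int_T\iprod{R,\psi}\wedge\phi+\sum_e\int_e\iprod{B_e,\psi}\wedge\phi-\sum_p\int_p\iprod{\hat\Theta_p,\psi}\,\phi .
\end{equation}
This is a tensor-valued measure. Neither it nor its test forms involve a frame, and the test forms do not depend on $g$.

By the Koszul formula, $g^T(B_e(X)Y,Y')=0$ for $X,Y,Y'$ tangent to $e$. Also, $\hat\Theta_p^\flat$ is a multiple of $dy^1\wedge dy^2$. So each integral in \eqref{tensor} involves only the pullbacks of $\phi$ and $\psi$ to its cell. By \eqref{natural}, it does not depend on the adjacent element used to compute it.

Let $f$ be compatible, with vectors $f_1,\dots,f_n$, and let $\psi_{ij}=\operatorname{vol}_g(f_j,f_i,\dots)$. This form is a constant multiple of a wedge product of components of $\theta$, so it has single-valued pullbacks. Since $\iprod{A,\psi_{ij}}=g(Af_j,f_i)$, Theorem~\ref{main} becomes
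\[
\sum_l\eta_{il}\curv{\phi}^l_j=\mathcal R_g(\phi,\psi_{ij}).
\]

\begin{example}\label{exirregular}
The map $g\mapsto\mathcal R_g$ has no continuous extension to all Lorentzian Regge metrics. Let $\Phi:\R^2\to\R^2$ be continuous and linear on eight equal sectors, and let it send them counterclockwise to successive quadrants. The metrics
\[
g_s=(\Phi\times\mathrm{id})^*\big((dy^1)^2+2\,dy^2dz-s\,dz^2\big)
\]
on $\R^3$ are piecewise-constant Lorentzian Regge metrics that depend smoothly on $s\in\R$. For $s>0$ they are causally regular, with $B_e=0$ and $\Theta_p=-2\pi$ on the $z$-axis. Since $\iprod{J_0,dz}=s^{-1/2}$, we get $\mathcal R_{g_s}(\phi,dz)=2\pi s^{-1/2}\int_{\{y=0\}}\phi$. This diverges as $s\downarrow0$.
\end{example}

\section{Existence of Compatible Frames}

By Theorem~\ref{main}(b), causal regularity is necessary for a compatible frame to exist. The next theorem identifies the remaining obstruction. We call a Lorentzian Regge metric \emph{time-orientable} on $U$ if the elements have time orientations that are matched by the gluing maps in $U$.

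\begin{theorem}\label{existence}
Let $g$ be causally regular on $M$. Every point of $\mathring M\setminus\Sigma_3$ has a neighborhood with a compatible frame. The frame bundles of the elements, glued by the maps $P_e$, extend to a principal $G$-bundle $\mathcal F$ over $\mathring M\setminus\Sigma_3$ with the following property. If $U\subset M$ is open and is a union of open cells, then $U$ has a compatible frame if and only if $\mathcal F$ is trivial over $X=(U\cap\mathring M)\setminus\Sigma_3$. In particular:
\begin{enumerate}
\item[(a)] If $g$ is positive definite and $n\ge3$, then $U$ has a compatible frame if and only if $U\cap\mathring M$ is spin. For $n=2$ the condition is that $U\cap\mathring M$ be parallelizable.
\item[(b)] If $g$ is Lorentzian and $n\ge4$, then $U$ has a compatible frame if and only if $U\cap\mathring M$ is spin and $g$ is time-orientable on $U$.
\end{enumerate}
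\end{theorem}

We first build a frame near each element, facet, and hinge, and use these frames to define $\mathcal F$. The main task is then to choose a section for which conditions 1 and 3 hold up to $\Sigma_3$ and $\partial M$. We use the barycentric coordinates $\lambda_\Delta$ of Appendix~\ref{barycentric}, and put $O_\Delta=\{\lambda_\Delta>0\}$. Each $n$-simplex $S$ of the barycentric subdivision corresponds to a chain $T\supset e\supset p\supset\cdots$, where for this purpose $e$ and $p$ may lie in $\partial M$. On $S$ we set
\[
a=\frac{\lambda_e}{\lambda_T+\lambda_e},\qquad b=\frac{\lambda_p}{\lambda_T+\lambda_e+\lambda_p}.
\]

\begin{lemma}\label{tame}
Suppose that on each $S$ a frame $f$ is bounded and is locally a Lipschitz function of $(x,a,b)$, with a uniform constant. Then it satisfies conditions 1 and 3 of Definition~\ref{admissible}.
\end{lemma}

\begin{proof}
Almost everywhere, $|\omega(v)|\le C(|v|+|da(v)|+|db(v)|)$ for all $v$. So the entries of $\omega$ are bounded combinations of $dx^i$, $da$, and $db$. Now $|da|\le C/(\lambda_T+\lambda_e)$ and $|db|\le C/(\lambda_T+\lambda_e+\lambda_p)$. These two bounds and their product are integrable on a simplex.
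\end{proof}

\begin{lemma}\label{local}
For each element, facet, or hinge $\Delta$ there is a compatible frame $f_\Delta$ on $O_\Delta$. On each $S$ it is a Lipschitz function of $(x,a)$, and of $x$ alone unless $\Delta$ is a hinge.
\end{lemma}

\begin{proof}
Each element is contractible, so it has a Lipschitz frame $f_T$. A Lipschitz frame given along a face of $T$ extends to $T$: compose its matrix relative to $f_T$ with a Lipschitz retraction onto that face. For $e=T\cap T'$, let $f_e$ equal $f_T$ on $T$ and an extension of $P_ef_T$ on $T'$.

For a hinge, put $E_1=f_{T_1}$, and let $E_{j+1}$ extend $P_jE_j$ from $e_j$ to $T_{j+1}$ for $j=1,\dots,k$. Then $E_{k+1}=E_1m$ on $T_1$, where $m$ is Lipschitz. On $p$ we have $m=\exp Y$ with $Y=E_1^{-1}\hat\Theta_pE_1$. Let $r_s$ be a Lipschitz homotopy of $T_1$ that fixes $p$ pointwise, with $r_1=\mathrm{id}$ and $r_0(T_1)=p$. The maps
\[
m_s=\exp\big((s-1)Y\circ r_0\big)\,(m\circ r_s)
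\]
satisfy $m_0=I$, $m_1=m$, and $m_s|_p=\exp(sY)$. On $O_p$ we define $f_p=E_j$ in $T_j$ for $2\le j\le k$, and
\[
f_p=E_1m_s\quad\text{in }T_1,\qquad s=\frac{\lambda_{e_k}}{\lambda_{e_k}+\lambda_{T_1}+\lambda_{e_1}} .
\]
On each simplex $s$ equals $a$ or $0$, so Lemma~\ref{tame} applies. Since $s=0$ on $e_1$ and $s=1$ on $e_k$, the frame is matched by the gluing maps. Its solder form has the trace $E_1^{-1}|_{Tp}$ on $p$, because $\hat\Theta_p$ vanishes on $Tp$. Its bridged loop around $p$ represents $\Exp(-\hat\Theta_p)\widetilde H=1$, so $w_p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
The sets $O_\Delta$ cover $\mathring M\setminus\Sigma_3$, and the overlap of two of them misses $\Sigma_2$. The maps $f_\Delta^{-1}f_{\Delta'}$ are therefore continuous. We take them as the transition functions of $\mathcal F$.

Let $K$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the open cells contained in $X$. It consists of the dual graph of the mesh in $U$, with one disk attached for each hinge. Deleting all other barycentric coordinates and renormalizing gives a deformation retraction $\pi:X\to K$.

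Suppose that $f$ is compatible on $U$. It is a section of $\mathcal F$ over $K$, except at the centers of the disks. Near such a center, apply Lemma~\ref{normalform} to $f$ and to $f_p$. With the evident notation,
\[
f_p^{-1}f=\sigma_p^{-1}\exp\big((\alpha-\alpha_p)\sJ\big)\sigma .
\]
The function $\alpha-\alpha_p$ is single-valued, because both frames have the same $t$. So $f_p^{-1}f$ is null-homotopic on a small loop around the center, and the section can be modified inside this loop so that it extends. Thus $\mathcal F$ is trivial over $K$, and hence over $X$.

Conversely, suppose that $\mathcal F$ is trivial over $X$. Let $\widehat X\subset M\times K$ be the closure of the graph of $\pi$. It is the locally finite union of the compact sets $\widehat S$ obtained by closing the graph over each simplex $S$. The homotopy $(x,x')\mapsto((1-s)x+sx',x')$ retracts $\widehat X$ onto the diagonal copy of $K$. For $s>0$ it takes values in the graph.

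Cover $\widehat X$ by the sets $\{\lambda_\Delta(x')>0\}$. The transition functions involve $a$ only on overlaps with some $O_p$. There $a(x)=a(x')$ on the graph, and the denominator of $a(x')$ is positive. So the transition functions extend to locally Lipschitz functions on the overlaps in each $\widehat S$. The extensions agree on $\widehat S\cap\widehat S'$, as one sees by letting $s\downarrow0$ in the homotopy. Hence $\mathcal F$ extends to $\widehat X$. The extension is trivial over $K$, so it has a continuous section $F$.

We may assume that $F$ is locally Lipschitz on each $\widehat S$. To see this, take a fine open cover with local sections $Fm_i$ that are constant in one of the trivializations, where $m_i$ is uniformly close to $I$. Regard these sections as linear maps from $\R^n$ to $\mathcal E=\mathcal F\times_G\R^n$, and average them with a locally Lipschitz partition of unity. The result is $A=Fm$ with $m$ close to $I$. Replace $F$ by $A(A^\dagger A)^{-1/2}$, where $\dagger$ is the metric adjoint and the root is given by its power series.

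Restricting $F$ to the graph gives a frame $f$ on $U$. On $O_\Delta$ it equals $f_\Delta h_\Delta$ with $h_\Delta$ locally Lipschitz. So it satisfies condition 2, and its winding numbers vanish. On the compact set $\widehat S\cap\{\lambda_\Delta(x')\ge1/4\}$, the map $h_\Delta$ is Lipschitz in $(x,x')$. The relative interiors of these sets cover $\widehat S$, and $x'=\pi(x)$ is a Lipschitz function of $(a,b)$. Lemma~\ref{tame} now shows that $f$ is compatible.

For (a) and (b), we claim that $\mathcal E\cong TM$ over $K$. Over the dual graph, $\mathcal E$ is $TM$ reglued by the maps $P_e$, and the segments from $I$ to $P_e$ give an isomorphism. Around the disk of $p$, this isomorphism carries the trivialization $f_p$ to its bridged loop. That loop is null-homotopic by Lemma~\ref{local}, so the isomorphism extends over the disk.

If $g$ is positive definite, $\mathcal F|_K$ is therefore trivial exactly when $TM|_K$ is. For $n=2$ we have $X=U\cap\mathring M$, and we are done. An oriented bundle of rank at least three over a 2-complex is trivial exactly when its second Stiefel--Whitney class vanishes. The restriction $H^2(U\cap\mathring M;\mathbb Z_2)\to H^2(X;\mathbb Z_2)$ is injective, since $\Sigma_3$ has codimension three. This proves (a).

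If $g$ is Lorentzian, time-orientability means that $\mathcal F$ reduces to the identity component of $G$ over the dual graph, and hence over $K$. That component retracts to $SO(n-1)$. Since $n-1\ge3$, the same Stiefel--Whitney class is the only further obstruction. This proves (b).
\end{proof}

\section{Approximation by Smooth Metrics}

Let $U\subset\mathring M$ be a coordinate domain. Let $\rho$ be smooth, supported in the unit ball, and of integral one. Put $\rho_\epsilon=\epsilon^{-n}\rho(\cdot/\epsilon)$ and $g_\epsilon=\rho_\epsilon*g$.

\begin{theorem}\label{smoothing}
Suppose that on each compact subset of $U$, $|\det g_\epsilon|$ is bounded away from zero as $\epsilon\to0$. Then $g$ is causally regular on $U$, the curvature tensors of $g_\epsilon$ are bounded in $L^1_{\mathrm{loc}}(U)$, and
\[
\lim_{\epsilon\to0}\mathcal R_{g_\epsilon}(\phi,\psi)=\mathcal R_g(\phi,\psi)
\]
for all continuous $(n-2)$-forms $\phi,\psi$ with compact support in $U$.
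\end{theorem}

The hypothesis holds if $\rho\ge0$ and, at each point $x$, all convex combinations of the forms $g^T(x)$ with $T\ni x$ are nondegenerate. In particular, it holds for every positive definite Regge metric when $\rho\ge0$.

\begin{proof}
We work over a compact set and write $\nabla$ and $R$ for the connection and curvature of $g_\epsilon$. The Christoffel symbols are $O(\epsilon^{-1})$, and $R=O(\epsilon^{-2})$.

\emph{Estimates.} Along $e=T\cap T'$ we can write $g^{T'}-g^T=\nu\otimes\xi+\xi\otimes\nu$, where $\nu$ is the Euclidean unit conormal pointing into $T'$. Christoffel symbols of the first kind are linear in the metric. Let $\Gamma$ denote those of $g$, computed elementwise. For a vector field $\tau$ and a vector $v$ at $x$,
\begin{equation}\label{christoffel}
g_\epsilon(\nabla_v\tau,\cdot)=g_\epsilon(\partial_v\tau,\cdot)+(\rho_\epsilon*\Gamma)(v,\tau)
+\sum_e\int_e\rho_\epsilon(x-x')\,\nu_{x'}(v)\,\nu_{x'}(\tau(x))\,\xi_{x'}\,dS(x').
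\end{equation}
Suppose that $x$ is within $O(\epsilon)$ of a cell $\Delta$, that all facets within distance $\epsilon$ of $x$ contain $\Delta$, and that $\tau$ is smooth and tangent to $\Delta$. Then $\nu_{x'}(\tau(x))=O(\epsilon)$ in \eqref{christoffel}, and so
\begin{equation}\label{tangential}
\nabla\tau=O(1),\qquad\partial(\nabla\tau)=O(\epsilon^{-1}),\qquad R(\cdot,\cdot)\tau=O(\epsilon^{-1}).
\end{equation}

By Appendix~\ref{barycentric}, there is an $L$ such that a point outside the $L\epsilon$-neighborhood $N_\epsilon$ of $\Sigma_2$ is within $\epsilon$ of at most one facet. If there is one, \eqref{tangential} gives $R=O(\epsilon^{-1})$, because a skew endomorphism is determined by its values on a hyperplane. If there is none, $R=O(1)$. This proves the $L^1$ bound.

It also shows that two parts of the integral are negligible as $\epsilon\to0$ and then $\delta\to0$: the part within distance $\delta$ of $\Sigma_3$, and the part within distance $\delta$ of $\Sigma_2$ but outside $N_\epsilon$. Inside the elements $g_\epsilon\to g$ in $C^2_{\mathrm{loc}}$. It remains to treat strips around open facets and tubes around open hinges, both of width $O(\epsilon)$.

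\emph{Facets.} Near a point of $\mathring e$, let $X$ and $\tau$ be smooth fields tangent to $e$. We claim that $Xg_\epsilon$ and $X(\nabla\tau)$ are $O(1)$ in the strip. For $\Delta\in\{T,T',e\}$, the divergence theorem gives
\[
X\int_\Delta\rho_\epsilon(x-x')\,q(x,x')\,dx'=\int_\Delta(X_x+X_{x'}+\operatorname{div}_\Delta X)\big[\rho_\epsilon(x-x')\,q(x,x')\big]\,dx' .
\]
Here $(X_x+X_{x'})\rho_\epsilon(x-x')=O(\epsilon^{-n})$, which bounds the integrals over $T$ and $T'$. In the surface integral of \eqref{christoffel}, $q$ vanishes when $x=x'\in e$. Thus $q$ and $(X_x+X_{x'})q$ are $O(\epsilon)$, and the claim follows.

Take positively oriented coordinates $(u,z^1,\dots,z^{n-1})$ with $T=\{u\le0\}$, and write $\partial_a=\partial/\partial z^a$. Consider the strip $|u|\le L'\epsilon$ with $L'$ large. Since $\nabla$ is torsion-free, the claim and \eqref{tangential} give
\begin{equation}\label{strip}
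R(\partial_a,\partial_b)=O(1),\qquad R(\partial_u,\partial_a)\partial_b=\nabla_u\nabla_a\partial_b+O(1).
\end{equation}
Let $Q(u,z)$ be parallel transport along the $u$-lines, starting at $u=-L'\epsilon$. By Gronwall's inequality, $Q$ and $Q^{-1}$ are bounded. By \eqref{tangential}, $Q\partial_b=\partial_b+O(\epsilon)$. Every cluster value of $Q(L'\epsilon,z)$ is therefore a gluing map. So $P_e$ exists and $Q(L'\epsilon,z)\to P_e$.

The endomorphisms $A_a=Q^{-1}R(\partial_u,\partial_a)Q$ are $O(\epsilon^{-1})$, and they are skew for $g_\epsilon(-L'\epsilon,z)$. By \eqref{strip}, $A_a\partial_b=\partial_u(Q^{-1}\nabla_a\partial_b)+O(1)$. Hence
\[
\Big(\int A_a\,du\Big)\partial_b\ \longrightarrow\ P_e^{-1}\nabla^{T'}_a\partial_b-\nabla^T_a\partial_b=B_e(\partial_a)\partial_b ,
\]
and skewness gives $\int A_a\,du\to B_e(\partial_a)$.

By \eqref{strip} and the pair symmetry of $R$, we have $A_a^\flat(\partial_b,\partial_c)=O(1)$. Moreover, the tangential components of $Q^*\psi$ converge to those of $\psi(0,z)$. So \eqref{natural} yields
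\[
\iprod{R,\psi}_{g_\epsilon}=\sum_a\iprod{A_a,\psi(0,z)}_{g_\epsilon(-L'\epsilon,z)}\,du\wedge dz^a+o(\epsilon^{-1}).
\]
The strip thus contributes $\int_e\iprod{B_e,\psi}\wedge\phi$ in the limit.

\emph{Hinges.} Fix $x\in\mathring p$. Let $\hat g$ be the Regge metric on $V=T_xM$ that equals $g^{T_j}(x)$ on the tangent cone of $T_j$. Then $g_\epsilon(x+\epsilon\,\cdot)$ converges in $C^\infty_{\mathrm{loc}}$ to the nondegenerate metric $\bar g=\rho*\hat g$. By \eqref{christoffel} applied to $\hat g$, constant fields in $W$ are $\bar g$-parallel. So are constant fields in $T_xe_j$, wherever the cone of $e_j$ is the only facet within distance one. In particular, the curvature $\bar R$ of $\bar g$ is a multiple of $dy^1\wedge dy^2$. By dominated convergence, the tube $|y|\le L'\epsilon$ contributes
\[
\int_p\Big(\int_D\iprod{\bar R,\psi(x)}_{\bar g}\Big)\phi ,
\]
where $D$ is the disk of radius $L'$ in the plane spanned by $\partial/\partial y^1$ and $\partial/\partial y^2$.

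For large $L'$, the circle $\partial D$ crosses the unit neighborhoods of the facets one at a time. Between crossings $\bar g$ is constant. Start at a point $v_0\in\partial D$ in the constant region of $T_1$. During the $j$th crossing, parallel transport fixes $T_xe_j$, and it ends at $P_j$. So transport around $\partial D$ is a path in $\mathcal L$ that represents $\widetilde H$.

On the other hand, let $Q(v)\in\mathcal L$ be parallel transport along the segment from $v_0$ to $v\in D$. The form $Q^{-1}\bar\nabla Q$ is skew and vanishes on $W$. Hence it equals $\beta J$ for a scalar one-form $\beta$, and $Q^{-1}\bar RQ=d\beta\,J$. Transport around $\partial D$ is the path $Q(v)\exp(-J\int_{v_0}^v\beta)$. Since $Q$ extends over $D$, this path represents $\Exp(-J\int_Dd\beta)$. So \eqref{log} is solvable with $w=0$, and $\hat\Theta_p=-J\int_Dd\beta$. Because $Q$ fixes $W$, \eqref{natural} gives
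\[
\int_D\iprod{\bar R,\psi(x)}_{\bar g}=\iprod{J,\psi(x)}\int_Dd\beta=-\iprod{\hat\Theta_p,\psi(x)} .
\]

Finally, $L'$ and the bounds on the Christoffel symbols and on $\bar R$ are uniform on compact subsets of $U$. So $P_e$ and $\hat\Theta_p$ remain bounded up to the boundaries of $e$ and $p$. Passing to cluster values shows that $g$ is causally regular at those points too.
\end{proof}

\appendix

\section{Appendix: Barycentric Coordinates}\label{barycentric}

The barycentric subdivision has one vertex for each cell and one simplex for each chain of cells. It admits a homeomorphism to $M$ that maps the subcomplex belonging to each cell onto that cell in a bi-Lipschitz way. To construct it, proceed by induction on dimension. A bi-Lipschitz map onto the boundary of a convex polytope extends, by coning to an interior point, to a bi-Lipschitz map onto the polytope.

Let $\lambda_\Delta$ be the barycentric coordinate of the vertex $\Delta$, regarded as a function on $M$. It is continuous and Lipschitz on each cell, so it is locally Lipschitz on $\mathring M$. It is positive on $\mathring\Delta$, and it vanishes on every cell that does not contain $\Delta$.

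Suppose that a point $x$ in a compact subset of $\mathring M$ is within a small distance $\epsilon$ of two cells $\Delta'$ and $\Delta''$. Then $\lambda_\Delta(x)=O(\epsilon)$ unless $\Delta\subset\Delta'\cap\Delta''$. Deleting these small coordinates and renormalizing shows that $x$ is within $O(\epsilon)$ of $\Delta'\cap\Delta''$.

\section{Appendix: Comparison with the Positive Definite Theory}\label{comparison}

Let $f$ be compatible in the sense of \cite[Definition 2]{GM}. After a constant reflection on each component of $M$, it is positively oriented. It lifts to a Lipschitz map from each compact blow-up $B_T$ to the frame bundle. Wedge $\omega^i_j$ or $\omega^i_j\wedge\omega^k_l$ with a smooth form of complementary degree. The resulting $n$-form pulls back to a bounded form on $B_T$, so it is integrable on $T$. This gives our condition 3.

Conditions 1 and 2 of that definition give the traces of $\theta$ on facets. Its condition 3 gives the traces on hinges, because the prescribed rotation fixes $Tp$. Its condition 4 deforms $f$ to a smooth frame, so all winding numbers vanish. Thus $f$ is compatible in our sense. We do not claim the converse, and Theorem~\ref{existence} does not produce blow-ups in the sense of \cite{GM}.

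For a positive definite metric, $P_e$ matches unit normals, and the two connections induce the same connection on $e$. In the notation of \cite{GM}, this gives
\[
B_e=P_e^{-1}\hat\Two_e^{T'}P_e-\hat\Two_e^T .
\]
Also $\hat\Theta_p=\Theta_pJ_0$, and \cite{GM} gives hinges the orientation opposite to ours. Pairing \eqref{formula} with $\mathfrak{so}(n)$-valued test forms by the trace therefore recovers \cite[Theorem 4]{GM}. By \cite[Appendix B]{GM}, that formula agrees with the curvature of \cite{GNSW}.

\end{document}
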